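\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[Counting multiplicative Sidon sets]{A short proof of the Liu--Pach theorem on the number of multiplicative Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Pach proved that $\{1,\ldots,n\}$ has $T(n)\cdot 2^{\Theta(n^{3/4}/(\log n)^{3/2})}$ multiplicative Sidon subsets, where $T(n)$ is an explicit product over primes. We give a short proof. The only result quoted for the upper bound is Chebyshev's estimate $\pi(x)=O(x/\log x)$. The main step is to count bipartite $C_4$-free graphs with a weight depending on their degrees, which reduces the count to a single induction, valid for all sizes of the two parts.
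\end{abstract}

\maketitle

\section{Introduction}

Call a set $S$ of positive integers \emph{multiplicative Sidon} if $ab=cd$ with $a,b,c,d\in S$ forces $\{a,b\}=\{c,d\}$. Erd\H{o}s~\cite{Erd38,Erd69} showed that the largest such subset of $[n]:=\{1,\ldots,n\}$ has $\pi(n)+\Theta(n^{3/4}/(\log n)^{3/2})$ elements. The study of the number $S(n)$ of these subsets goes back to Cameron and Erd\H{o}s~\cite{CE}. Liu and Pach~\cite{LP} estimated $\log S(n)$ as accurately as Erd\H{o}s had estimated the maximum size, and our purpose is to give a simpler proof of their theorem.

\subsection{Main result}

\begin{theorem}[Liu and Pach~\cite{LP}]\label{thm-main}
Let
$$T(n):=\prod_{p\text{ prime},\ n^{2/3}<p\le n}(\lfloor n/p\rfloor+1).$$
Then, for some absolute constant $C$,
$$T(n)\cdot 2^{(\sqrt2+o(1))\frac{n^{3/4}}{(\log n)^{3/2}}}\le S(n)\le T(n)\cdot 2^{C\frac{n^{3/4}}{(\log n)^{3/2}}}.$$
\end{theorem}

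Sometimes only the solutions of $ab=cd$ in four distinct elements are forbidden. Our upper bound uses only this weaker condition, so the theorem is proved under both conventions.

\subsection{Related results}

The proof in~\cite{LP} is the only earlier one we know. For the upper bound it divides a Sidon set into five classes, and uses Brun's sieve, Mertens's estimate and the K\H{o}v\'ari--S\'os--Tur\'an theorem. Its longest part counts the $C_4$-free bipartite graphs with parts of sizes $m$ and $N$, where $N^{11/12}(\log N)^5\le m\le N$. That count quotes two lemmas of Kleitman and Winston~\cite{KW}, adds the vertices in a minimum degree ordering, and treats several kinds of steps separately.

For $C_4$-free graphs on a given number of vertices, Yang~\cite{Yang} has recently found the sharp constant in the exponent. The problem here, however, is an unbalanced one. Cutting the larger part into blocks of size $m$, as is done in~\cite{Yang}, gives the bound $2^{O(Nm^{1/2})}$, which is too weak for Theorem~\ref{thm-main}.

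Our proof makes two changes. First, we weight each bipartite graph according to its degrees on one side, and add the vertices of the other side in any fixed order. There is then no ordering or degree sequence to record, every step obeys the same estimate, and $m$ and $N$ are unrestricted. Second, we prove one factorisation lemma for all integers without a large prime factor, using harmonic sums in place of the sieve. All these integers can then be treated together, and none of the results just listed is needed.

The rest of the argument is inherited. Factorising integers to obtain $C_4$-free graphs, and saving logarithms because the factors lack small prime divisors, are ideas of Erd\H{o}s~\cite{Erd38,Erd69}. We follow~\cite{LP} in the lower bound, in the origin of the factor $T(n)$, and in using an extremal factorisation with dyadic ranges. The auxiliary graph in Section~\ref{sec-graphs}, its density estimate and the branching at a vertex of large degree come from Kleitman and Winston~\cite{KW}; see Samotij's exposition~\cite{Sam}. We carry out the branching through the standard recurrence for the weighted independence polynomial.

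\medskip

\noindent\textbf{Organisation of the paper.} The tools are collected in Section~\ref{sec-prelim}. Section~\ref{sec-proof} derives Theorem~\ref{thm-main} and then proves the graph counting lemma. Section~\ref{sec-remarks} has two remarks on that lemma.

\section{Preliminaries}\label{sec-prelim}

Logarithms are natural unless a base is shown, and implied constants are absolute. We may assume that $n$ is large. A prime is \emph{large} if it exceeds $n^{2/3}$, and we write $y:=n^{1/12}$.

\subsection{Number theoretic tools}

We first show that few integers have a long gap between consecutive divisors.

\begin{lemma}\label{lem-gap}
Let $2\le z\le x\le n$. The number of integers $k\in(z,x]$ with no divisor in $(z,zy]$ is $O(x\log z/\log n)$.
\end{lemma}

\begin{proof}
Let $R$ be the set of $r\in[n]$ whose prime factors all exceed $y$, including $r=1$. The products $rs$ with $r\in R$ and $s\le y$ are distinct and at most $n^2$, so
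$$\sum_{r\in R}\frac1r\le\Big(\sum_{t\le n^2}\frac1t\Big)\Big/\Big(\sum_{s\le y}\frac1s\Big)=O(1).$$
Given $k$ as in the lemma, let $s$ be its largest divisor not exceeding $z$. Then $k/s>1$. Every prime $p\mid k/s$ satisfies $sp>z$, hence $sp>zy$, and hence $p>y$. So $k=srp$ with $s\le z$, $r\in R$ and $p$ a prime in $(y,x/(sr)]$. By Chebyshev's estimate, this interval contains $O(x/(sr\log y))$ primes. Summing over $r\in R$ and $s\le z$ gives the bound.
\end{proof}

\begin{lemma}\label{lem-factor}
There are sets $U_j,V_j$ of positive integers not exceeding $n^{2/3}$, for $1\le j\le\log_2 n$, with
$$|U_j|=O\Big(j2^{j}\,\frac{\sqrt n}{\log n}\Big)\qquad\text{and}\qquad |V_j|=O\Big(j2^{-j}\,\frac{\sqrt n}{\log n}\Big),$$
such that each $a\in[n]$ without a large prime factor equals $uv$ for some $j$, $u\in U_j$ and $v\in V_j$.
\end{lemma}

\begin{proof}
Given such an $a$, let $u$ be its largest divisor not exceeding $n^{2/3}$, and put $v:=a/u$. Thus
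\begin{equation}\label{eq-max}
a\text{ has no divisor in }(u,n^{2/3}].
\end{equation}
Suppose that $v>u$. Then $v>n^{2/3}$ by~\eqref{eq-max}, so $u<n^{1/3}$. A prime $p\mid v$ is not large, so $p\le u$ by~\eqref{eq-max}. But now $u<up\le u^2<n^{2/3}$, contrary to~\eqref{eq-max}.

Hence $v\le u$, and so $2^{-j}\sqrt n<v\le 2^{1-j}\sqrt n$ for a unique $j$ with $1\le j\le\log_2 n$. Note that $u<2^j\sqrt n<4^jv$. Let $U_j$ and $V_j$ consist of all the $u$ and $v$, respectively, that arise with this value of $j$.

If $8^j>y$, then $\log n=O(j)$, and the trivial bounds $|U_j|\le 2^j\sqrt n$ and $|V_j|\le 2^{1-j}\sqrt n$ suffice. If $8^j\le y$, put $z:=4^j$, so that $u\ge v>z$. No $d\in(z,zy]$ divides $u$ or $v$: otherwise $dv$ or $du$ would divide $a$, while
$$u<dv\le du<8^jy\sqrt n\le n^{2/3},$$
contrary to~\eqref{eq-max}. Now apply Lemma~\ref{lem-gap} with $x=2^j\sqrt n$ and with $x=2^{1-j}\sqrt n$.
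\end{proof}

\subsection{Graph theoretic tools}

The lower bound uses the classical construction of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} and of Brown~\cite{Brown}.

\begin{lemma}\label{lem-dense}
There is a $C_4$-free graph with $k$ vertices and $(\frac12+o(1))k^{3/2}$ edges.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest prime with $\ell^2\le k$, so $\ell\sim\sqrt k$ by the Prime Number Theorem. Join distinct $(a,b),(c,d)\in\mathbb F_\ell^2$ when $b+d=ac$. Every degree is $\ell-1$ or $\ell$, and two vertices have at most one common neighbour. Add $k-\ell^2$ isolated vertices.
\end{proof}

The upper bound rests on the next lemma, which we prove in Section~\ref{sec-graphs}.

\begin{lemma}\label{lem-count}
Let $U$ and $V$ be disjoint sets with $|U|=N\ge1$ and $|V|=m\ge1$. There are at most
$$2^{O(m\sqrt N+N(\log 2N)^4)}$$
$C_4$-free bipartite graphs with parts $U$ and $V$.
\end{lemma}

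\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\subsection{Lower bound}

There are $(2+o(1))\sqrt n/\log n$ primes up to $\sqrt n$. By Lemma~\ref{lem-dense}, they carry a $C_4$-free graph $G$ with
$$e(G)=(\sqrt2+o(1))\frac{n^{3/4}}{(\log n)^{3/2}}.$$
Form $S\subseteq[n]$ by taking at most one multiple of each large prime, together with any set of products $pp'$ for which $\{p,p'\}$ is an edge of $G$. No element of $[n]$ has two large prime factors, so this produces $T(n)\cdot2^{e(G)}$ different sets.

To see that each is multiplicative Sidon, suppose that $ab=cd$ in $S$ with $\{a,b\}\ne\{c,d\}$. The two pairs are then disjoint. A large prime dividing $ab$ would divide a member of each pair, which is impossible, so all four numbers come from edges. Write $a=p_1p_2$. As $a\ne c,d$, we may assume that $c=p_2p_3$ and $d=p_4p_1$ with $p_3\ne p_1$ and $p_4\ne p_2$. Then $b=p_3p_4$, so $p_1,p_2,p_3,p_4$ form a $4$-cycle in $G$, a contradiction.

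\subsection{Upper bound}

Write a multiplicative Sidon set $S\subseteq[n]$ as $A\cup B$, where $A$ consists of the elements with a large prime factor and $B$ of the others.

\subsubsection{Choosing $A$}

For each large prime $p\le n$, record the least multiple of $p$ in $A$, or that there is none. There are at most $T(n)$ possible records. Label each unrecorded element $pv'\in A$ by the pair $(v,v')$, where $pv$ is the recorded multiple of $p$; here $v<v'<n^{1/3}$. If two elements $pv'$ and $p'v'$ had the same label, then $(pv)(p'v')=(pv')(p'v)$ would be a solution in four distinct elements of $S$. So at most $n^{2/3}$ elements are unrecorded, and $A$ can be chosen in at most
$$T(n)\cdot(n+1)^{n^{2/3}}$$
ways.

\subsubsection{Choosing $B$}

For every $a\in[n]$ without a large prime factor, fix one triple $(j,u,v)$ as in Lemma~\ref{lem-factor}. Let $G_j$ be the bipartite graph on disjoint copies of $U_j$ and $V_j$ in which $u$ and $v$ are adjacent when $(j,u,v)$ is the triple of an element of $B$. These graphs determine $B$. Each is $C_4$-free, since a $4$-cycle would give four distinct elements of $B$ with $(uv)(u'v')=(uv')(u'v)$. By Lemmas~\ref{lem-count} and~\ref{lem-factor}, the logarithm of the number of possible sets $B$ is at most
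$$\sum_{j\le\log_2n}O\Big(|V_j|\sqrt{|U_j|}+n^{2/3}(\log n)^4\Big)
=O\bigg(\frac{n^{3/4}}{(\log n)^{3/2}}\sum_{j\ge1}\frac{j^{3/2}}{2^{j/2}}+n^{2/3}(\log n)^5\bigg).$$
The series converges, so multiplying the bounds for $A$ and $B$ gives Theorem~\ref{thm-main}.

\subsection{Counting bipartite $C_4$-free graphs}\label{sec-graphs}

We add the vertices of $V$ one at a time. A new vertex has most freedom among the vertices of $U$ whose current degree is small, so we give edges to those vertices a small weight. This costs little overall, because a vertex of $U$ passes through each degree only once.

\begin{proof}[Proof of Lemma~\ref{lem-count}]
Define positive integers
$$L:=\lceil\log(N+1)\rceil,\qquad D:=\Big\lceil\frac{m}{L\sqrt N}\Big\rceil,\qquad K:=DL,\qquad q:=\Big\lceil\frac{2mL}{D^2}\Big\rceil,$$
and put
$$w(d):=\begin{cases}e^{-L}&\text{if }0\le d<D,\\ \min\{1,d/K\}&\text{if }d\ge D.\end{cases}$$
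The \emph{weight} of a bipartite graph $G$ between $U$ and a subset of $V$ is
$$\prod_{u\in U}\ \prod_{0\le d<d_G(u)}w(d).$$
Each inner product is at least $e^{-LD}\cdot K!/K^K\ge e^{-2K}$, so
\begin{equation}\label{eq-weight}
\text{every such graph has weight at least }e^{-2KN}.
\end{equation}

Let $H$ be a $C_4$-free bipartite graph between $U$ and some $W\subsetneq V$. Let $\Gamma$ be the graph on $U$ joining two vertices when they have a common neighbour in $H$. Adding to $H$ a new vertex with neighbourhood $I\subseteq U$ multiplies the weight by $\prod_{u\in I}w(d_H(u))$, and the new graph is $C_4$-free exactly when $I$ is independent in $\Gamma$. For $X\subseteq U$, define
$$Z(X):=\sum_{\substack{I\subseteq X\\ I\text{ independent in }\Gamma}}\ \prod_{u\in I}w(d_H(u)).$$

\begin{claim}\label{cl-Z}
$Z(X)\le e^{2m/K}(|X|+1)^q$ for every $X\subseteq U$.
\end{claim}

\begin{proof}
We use induction on $k:=|X|$, starting from $Z(\emptyset)=1$. For $u\in X$, let $X_u$ be obtained from $X$ by deleting $u$ and its neighbours in $\Gamma$. Splitting the sum according to whether $u\in I$ gives
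$$Z(X)=Z(X\setminus\{u\})+w(d_H(u))\,Z(X_u).$$
It is therefore enough to find $u\in X$ with
\begin{equation}\label{eq-good}
w(d_H(u))\,(|X_u|+1)^q\le e^{-L}k^q,
\end{equation}
for then induction and $e^{-L}\le1/k$ give $Z(X)\le e^{2m/K}k^q(1+1/k)\le e^{2m/K}(k+1)^q$.

Any $u\in X$ with $d_H(u)<D$ satisfies~\eqref{eq-good}. Assume that there is none, so that $\sigma:=\sum_{u\in X}d_H(u)\ge Dk$. If $\sigma\le2m$, the claim follows directly from
$$Z(X)\le\prod_{u\in X}\Big(1+\frac{d_H(u)}K\Big)\le e^{\sigma/K}.$$
Suppose that $\sigma>2m$, and let $c_v$ be the number of neighbours of $v\in W$ in $X$, so $\sum_v c_v=\sigma$. Since $H$ is $C_4$-free, each edge of $\Gamma$ comes from exactly one $v$. By the Cauchy--Schwarz inequality,
$$2e(\Gamma[X])=\sum_{v\in W}c_v(c_v-1)\ge\frac{\sigma^2}m-\sigma\ge\frac{\sigma^2}{2m}\ge\frac{D^2k^2}{2m}\ge\frac{Lk^2}q.$$
So some $u$ has degree at least $Lk/q$ in $\Gamma[X]$. Then $|X_u|+1\le k(1-L/q)\le ke^{-L/q}$, and~\eqref{eq-good} holds because $w\le1$.
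\end{proof}

Start from the edgeless graph on $U$, which has weight $1$, and add the $m$ vertices of $V$ in a fixed order. By Claim~\ref{cl-Z} with $X=U$, each step multiplies the total weight of the $C_4$-free graphs by at most $e^{2m/K}(N+1)^q\le e^{2m/K+qL}$. In view of~\eqref{eq-weight}, the logarithm of the number of $C_4$-free graphs with parts $U$ and $V$ is at most
$$2KN+\frac{2m^2}K+mqL.$$
Finally, $m/\sqrt N\le K\le m/\sqrt N+L$ and $q\le1+2NL^3/m$, so this is at most
\[
4m\sqrt N+2NL+mL+2NL^4=O\big(m\sqrt N+N(\log2N)^4\big).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

Lemma~\ref{lem-count} gives the bound $2^{O(m\sqrt N)}$ whenever $m\ge\sqrt N(\log2N)^4$, which includes the range in which it is stated in~\cite{LP}. This also repairs a small gap in the 2018 arXiv version of that paper. There the ``balanced steps'' are bounded in total by $2^{10N\sqrt m}$, which is not $2^{O(m\sqrt N)}$ when $N/m$ is unbounded. The main theorem of~\cite{LP} is unaffected, as summing the bounds proved there for the individual steps gives $2^{O(m\sqrt N\log(2N/m))}$, which is enough.

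Liu and Pach asked whether the bound $2^{O(m\sqrt N+N)}$ holds for all $m\le N$. At least one logarithm is needed in the second term: the $(m+1)^N$ graphs in which every vertex of $U$ has degree at most one are $C_4$-free, and for $m=\lfloor\sqrt N\rfloor$ their number is $2^{\Omega(N\log N)}$. Lemma~\ref{lem-count} shows that four logarithms suffice.

\begin{thebibliography}{9}

\bibitem{Brown}
W.~G. Brown, \emph{On graphs that do not contain a Thomsen graph}, Canad. Math. Bull. \textbf{9} (1966), 281--285.

\bibitem{CE}
P.~J. Cameron and P.~Erd\H{o}s, \emph{On the number of sets of integers with various properties}, Number Theory (Banff, 1988), de Gruyter, Berlin, 1990, 61--79.

\bibitem{Erd38}
P.~Erd\H{o}s, \emph{On sequences of integers no one of which divides the product of two others and on some related problems}, Mitt. Forsch.-Inst. Math. Mech. Univ. Tomsk \textbf{2} (1938), 74--82.

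\bibitem{Erd69}
P.~Erd\H{o}s, \emph{On some applications of graph theory to number theoretic problems}, Publ. Ramanujan Inst. \textbf{1} (1969), 131--136.

\bibitem{ERS}
P.~Erd\H{o}s, A.~R\'enyi and V.~T. S\'os, \emph{On a problem of graph theory}, Studia Sci. Math. Hungar. \textbf{1} (1966), 215--235.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{LP}
H.~Liu and P.~P. Pach, \emph{The number of multiplicative Sidon sets of integers}, J. Combin. Theory Ser. A \textbf{165} (2019), 152--175; arXiv:1808.06182.

\bibitem{Sam}
W.~Samotij, \emph{Counting independent sets in graphs}, European J. Combin. \textbf{48} (2015), 5--18.

\bibitem{Yang}
T.~Yang, \emph{The number of $C_4$-free graphs}, arXiv:2610.39595 (2026).

\end{thebibliography}

\end{document}
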